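\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\{0,1\}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\NPNP}{\mathsf{NP}^{\mathsf{NP}}}
\newcommand{\UFP}{\textnormal{\textsc{UFP}}}
\newcommand{\DQBF}{\textnormal{\textsc{DQBF}}}
\newcommand{\Piece}{\textnormal{\textsc{Period Piece}}}
\newcommand{\slow}[1]{\langle #1\rangle}
\newcommand{\decisionpb}[3]{\begin{center}\fbox{\parbox{0.9\textwidth}{%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{Period Piece, abridged: a short proof of $\NEXP$-completeness\\
for Boolean network dynamics on digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

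\begin{document}
\maketitle

\begin{abstract}
A Boolean network is a map $f:\B^V\to\B^V$, and its interaction graph records
which coordinates of $f$ depend on which variables. Bridoux, Gadouleau, Kutner
and Richard recently proved that it is $\NEXP$-complete to decide whether a
digraph is the interaction graph of a network with exactly one fixed point, and
$\NPNP$-complete under any in-degree bound $d\ge2$. They proved the same for
every problem in an infinite family, \Piece, in which the limit cycles of
finitely many lengths are prescribed.

We give a short proof of these results in full. One reduction yields both lower
bounds for unique fixed points, and its only gadget is analyzed by composing maps
from $\B$ to $\B$. The passage to \Piece{} rests on two observations: a delay of
$L$ steps has no effect on an orbit whose period divides $L$, and a map that does
not have exactly one fixed point never has exactly one point of a given period.
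\end{abstract}

\noindent\textit{All proofs appear in the main text.}\\
\textbf{Use of AI tools:} \textit{this note was written by an AI model.}

\section{Introduction}

\subsection{Background}

In a Boolean network, each vertex of a digraph holds one bit and repeatedly
recomputes it from the bits of its in-neighbors. In applications one often knows
the digraph but not the update functions, and so one asks what the digraph alone
says about the dynamics; see \cite{G20} for a survey. The classical answer is
Robert's theorem \cite{R80}, by which an acyclic digraph forces a unique fixed
point.

Bridoux, Durbec, Perrot and Richard \cite{BDPR22} studied the algorithmic side of
this question for signed digraphs, whose arcs also specify the monotonicity of the
update functions. Among other results, they showed that deciding whether some
compatible network has no fixed point is $\NEXP$-complete, and $\NPNP$-complete
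for bounded in-degree. Without signs, a reduction has much less control over the
update functions, and that particular problem becomes easy. The first hard
problems for unsigned digraphs were found by Bridoux, Gadouleau, Kutner and
Richard \cite{BGKR26}. Their two main theorems are the subject of this note.

\subsection{Contributions}

\noindent\textbf{Unique fixed points.}
Write $F(G)$ for the set of networks whose interaction graph is exactly $G$, and
$\Delta^-(G)$ for the maximum in-degree of $G$. Following \cite{BGKR26}, a digraph
$G$ is \emph{$\phi$-dynamic} if some $f\in F(G)$ has the property $\phi$.

\decisionpb{($d$-)Unique Fixed Point (UFP)}
{a digraph $G$ (with $\Delta^-(G)\le d$).}
{does some $f\in F(G)$ have exactly one fixed point?}

\begin{theorem}[\cite{BGKR26}]\label{thm:ufp}
The problem \UFP{} is $\NEXP$-complete. For each $d\ge2$, the problem $d$-\UFP{}
is $\NPNP$-complete.
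\end{theorem}

\noindent\textbf{Prescribed limit cycles.}
Throughout, $\Lambda$ is a finite non-empty set of positive integers, and $\Sigma$
is a finite non-empty set of permutations, each acting on a finite non-empty set
and having all its cycle lengths in $\Lambda$. Let $\Per_\Lambda(f)$ be the set of
periodic points of $f$ whose period lies in $\Lambda$.

\decisionpb{($d$-)Period Piece$(\Lambda,\Sigma)$}
{a digraph $G$ (with $\Delta^-(G)\le d$).}
{is there $f\in F(G)$ whose restriction to $\Per_\Lambda(f)$ is conjugate to a
member of $\Sigma$?}

\begin{theorem}[\cite{BGKR26}]\label{thm:piece}
For all such $\Lambda$ and $\Sigma$, the problem $\Piece(\Lambda,\Sigma)$ is
$\NEXP$-complete, and $d$-$\Piece(\Lambda,\Sigma)$ is $\NPNP$-complete for each
$d\ge2$.
\end{theorem}

Theorem~\ref{thm:ufp} is the case where $\Lambda=\{1\}$ and $\Sigma$ consists of
the identity on one point. We prove both theorems, assuming only the textbook
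hardness of \textsc{Succinct-3SAT} and \textsc{QSAT}$_2$.

\medskip
\noindent\textbf{Comparison with the original proof.}
The proof of Theorem~\ref{thm:ufp} in \cite{BGKR26} develops a local form of
Robert's theorem and a classification of the contexts of a cycle. It then encodes
circuits by ``odd-systems'', passes through an intermediate decision problem, and
ends with a separate reduction for each of the two complexity classes. Here there
is one gadget lemma (Lemma~\ref{lem:gadget}) and one direct reduction
(Theorem~\ref{thm:reduction}). Instead of determining the update functions of the
gadget vertex by vertex, we look at their composition around its cycle.

For Theorem~\ref{thm:piece}, the original proof works with a special class of
digraphs, called loop-to-cycle. It needs a double induction showing that certain
limit cycles have length a power of two, a lower bound on periods, a formula
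counting the cycles of a product, and a layered circuit with feedback. We replace
all of these by a lemma on delays (Lemma~\ref{lem:delay}) and the second
observation of the abstract. The resulting reduction from \UFP{} to \Piece{} is
valid for every digraph.

\medskip
\noindent\textbf{Borrowed ideas.}
Several ingredients come from \cite{BGKR26}. These are the translation of
Lemma~\ref{lem:zero}; the gadget, which is their $(A,B)$-extension with $|A|=1$,
together with its intended update functions; the use of two auxiliary in-neighbors
to let a vertex choose a bit; and the outline of the last reduction (subdivide,
take many copies, add a fixed digraph). Both \cite{BDPR22} and \cite{BGKR26} read
an exponentially long assignment off the update functions of a network. Dependency
quantified Boolean formulas, which express this idea directly, are due to Peterson
and Reif (see \cite{PRA01}). The count of fixed points of an isolated cycle is
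classical (see \cite{DNS12}), and our delays are a variant of the $c$-slow
transformation from circuit design \cite{LS91}.

\section{Preliminaries}

\subsection{Definitions and notations}

Digraphs are finite and may have loops. A \emph{configuration} on $V$ is an
element $x$ of $\B^V$. Its restriction to $I\subseteq V$ is $x_I$, and $\ZERO$ is
the all-zero configuration. Bits are added modulo $2$, and $x_I$ is \emph{odd} or
\emph{even} according to its number of ones.

A \emph{network} on $V$ is a map $f:\B^V\to\B^V$, and its coordinates $f_v$ are
its \emph{local functions}. Its \emph{interaction graph} has an arc $u\to v$ when
$f_v$ \emph{depends} on $x_u$, that is, when flipping $x_u$ changes $f_v(x)$ for
some $x$. To choose $f\in F(G)$ is therefore to choose, independently for each
vertex, a function of its in-neighbors that depends on all of them.

A point $x$ is \emph{periodic} if $f^t(x)=x$ for some $t\ge1$, and the least such
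$t$ is its \emph{period}. Two self-maps $f,g$ of finite sets are \emph{conjugate}
if $\pi\circ f=g\circ\pi$ for some bijection $\pi$. The \emph{degree} of a
permutation is the size of its domain.

\subsection{Basic results}

\begin{lemma}\label{lem:zero}
If $G$ is UFP-dynamic, then some $f\in F(G)$ has $\ZERO$ as its only fixed point.
\end{lemma}

\begin{proof}
If $y$ is the only fixed point of $g\in F(G)$, take $f(x)=g(x+y)+y$.
\end{proof}

\section{Complexity upper bounds}

\begin{proposition}\label{prop:upper}
$\Piece(\Lambda,\Sigma)$ is in $\NEXP$, and $d$-$\Piece(\Lambda,\Sigma)$ is in
$\NPNP$.
\end{proposition}

\begin{proof}
Guess the truth table of each $f_v$ as a function of the in-neighbors of $v$, a
permutation $\sigma\in\Sigma$, say of $\{1,\dots,k\}$, and distinct configurations
$y^1,\dots,y^k$. Check that each table depends on all its arguments and that
$f(y^i)=y^{\sigma(i)}$ for all $i$. Finally, check that every $x$ with period in
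$\Lambda$ is one of the $y^i$; for a given $x$, this takes at most $\max\Lambda$
evaluations of $f$. The whole procedure runs in exponential time. If
$\Delta^-(G)\le d$, the guess has polynomial size and the final check is one query
to an $\mathsf{NP}$ oracle.
\end{proof}

\section{Rules and gadgets}\label{sec:gadget}

Let $K$ be a digraph on $W$. A \emph{rule} $a\Rightarrow B$ consists of a vertex
$a\in W$ and a non-empty set $B=\{b_1,\dots,b_m\}\subseteq W$, which may contain
$a$. A configuration $x\in\B^W$ \emph{obeys} the rule if $x_a=0$ or $x_B$ is odd.
The \emph{gadget} of the rule (Figure~\ref{fig:gadget}) has new vertices
$p,q,c_0,\dots,c_m$, the cycle $c_0\to c_1\to\dots\to c_m\to c_0$, and the arcs
\[
p\to p,\qquad p\to q,\qquad a\to q,\qquad q\to c_0,\qquad
b_i\to c_i\quad(1\le i\le m).
\]
Its vertices have in-degree at most $2$, and no arc leaves it.

\begin{figure}[ht]
\centering
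\begin{tikzpicture}[>=stealth,x=1.4cm,y=1.3cm]
\node (p) at (0,0) {$p$};      \node (q) at (1,0) {$q$};
\node (c0) at (2,0) {$c_0$};   \node (c1) at (3,0) {$c_1$};
\node (c2) at (4,0) {$c_2$};   \node (c3) at (5,0) {$c_3$};
\node (a) at (1,1) {$a$};      \node (b1) at (3,1) {$b_1$};
\node (b2) at (4,1) {$b_2$};   \node (b3) at (5,1) {$b_3$};
\draw[rounded corners,gray] (0.6,0.7) rectangle (5.4,1.3);
\node at (5.7,1) {$W$};
\path[->] (p) edge[loop left] (p) (p) edge (q) (a) edge (q) (q) edge (c0)
 (c0) edge (c1) (c1) edge (c2) (c2) edge (c3) (c3) edge[bend left=25] (c0)
 (b1) edge (c1) (b2) edge (c2) (b3) edge (c3);
\end{tikzpicture}
\caption{The gadget of the rule $a\Rightarrow\{b_1,b_2,b_3\}$.}\label{fig:gadget}
\end{figure}

A \emph{realization} of the gadget gives each of its vertices $v$ a local function
$f_v$ that depends on exactly the in-neighbors of $v$. A configuration $\xi$ on the
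gadget is \emph{stable under} $x\in\B^W$ if $f_v(x,\xi)=\xi_v$ for every gadget
vertex $v$. The realization is \emph{clean} if the set of configurations stable
under $\ZERO$ is $\{\ZERO\}$.

Suppose that $G$ is obtained from $K$ by attaching a separate gadget for each rule
in some list. A network $f\in F(G)$ consists of a network $h\in F(K)$ and a
realization of each gadget. Since no arc leaves a gadget, we have:
\begin{itemize}
\item[$(*)$] A fixed point of $f$ is the same thing as a fixed point $x$ of $h$
together with, for each gadget, a configuration that is stable under $x$.
\end{itemize}
In particular, if $\ZERO$ is the only fixed point of $f$, then $h(\ZERO)=\ZERO$
and every realization is clean. The next lemma says that a clean gadget can
enforce its rule, but cannot enforce anything stronger.

\begin{lemma}\label{lem:gadget}
The gadget of a rule $a\Rightarrow B$ has the following properties.
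\begin{itemize}
\item[(a)] Some clean realization has a stable configuration under $x$ only if $x$
obeys the rule.
\item[(b)] Every clean realization has a stable configuration under each $x$ that
obeys the rule.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take
\[
f_p=\xi_p,\qquad f_q=\xi_p\lor x_a,\qquad f_{c_0}=\xi_q\land\neg\xi_{c_m},\qquad
f_{c_i}=\xi_{c_{i-1}}+x_{b_i}\quad(1\le i\le m).
\]
Let $\xi$ be stable under $x$, with $x_B$ even. Then $\xi_{c_m}=\xi_{c_0}$, so
$\xi_{c_0}=\xi_q\land\neg\xi_{c_0}$. This forces $\xi_{c_0}=\xi_q=0$, and hence
$\xi_p=x_a=0$. Thus $x$ obeys the rule. If $x=\ZERO$ we obtain $\xi=\ZERO$, which
is indeed stable.

(b) Fix a clean realization, and write $f_q=f_q(\xi_p,x_a)$. Since $\ZERO$ is
stable under $\ZERO$, we have $f_p=\xi_p$ and $f_q(0,0)=0$. So we may give $p$
either state, and this determines the state of $q$.

Each $c_i$ has one in-neighbor on the cycle and one off it. Freezing the latter at
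$\beta\in\B$ turns $f_{c_i}$ into a map $\varphi_i^\beta:\B\to\B$, and
$\varphi_i^0\ne\varphi_i^1$ because $f_{c_i}$ depends on the frozen argument. When
$q$ has state $\beta$, the stable states of the cycle correspond bijectively,
through the state of $c_m$, to the fixed points of
\[
R_{\beta,x}=\varphi_m^{x_{b_m}}\circ\dots\circ\varphi_1^{x_{b_1}}\circ\varphi_0^\beta .
\]
A map $\B\to\B$ is the negation, a constant or the identity, and has zero, one or
two fixed points accordingly.

Apply cleanness to the two states of $p$, with $x=\ZERO$. If $\xi_p=0$, then
$\xi_q=0$ and the cycle has exactly one stable state, so $R_{0,\ZERO}$ is constant.
If $\xi_p=1$, the cycle has no stable state, so $\xi_q=1$ and $R_{1,\ZERO}$ is the
negation. Thus all the factors of $R_{1,\ZERO}$ are bijections. As $R_{0,\ZERO}$
differs from it only in the factor $\varphi_0^0$, this factor is constant.

Now let $x$ obey the rule. Give $p$ the state $0$, so that $q$ has the state
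$\beta=f_q(0,x_a)$. If $\beta=0$, then $R_{\beta,x}$ is constant. If $\beta=1$,
then $x_a=1$, so $x_B$ is odd. In that case $R_{1,x}$ arises from the negation
$R_{1,\ZERO}$ by replacing an odd number of bijections $\varphi_i^0$ with
$\varphi_i^1$. If one of the new factors is constant, then so is $R_{1,x}$.
Otherwise each replacement exchanges the two bijections of $\B$, and $R_{1,x}$ is
the identity. In every case $R_{\beta,x}$ has a fixed point.
\end{proof}

\section{Complexity lower bounds for UFP and \texorpdfstring{$d$}{d}-UFP}

Both lower bounds come from the following problem.

\decisionpb{Dependency Quantified Boolean Formula (DQBF)}
{disjoint sets $U$ and $Y$ of variables, a set $D_y\subseteq U$ for each $y\in Y$,
and a CNF formula $\Phi$ over $U\cup Y$ with no empty clause.}
{is there a \emph{winning strategy}, that is, a family of functions
$g_y:\B^{D_y}\to\B$ such that $\Phi$ is false at every $x\in\B^{U\cup Y}$ with
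$x_y=g_y(x_{D_y})$ for all $y\in Y$?}

Its hardness is well known \cite{PRA01}, even with $|Y|=3$ \cite{FT23}. We recall
the argument in order to have it in exactly this form.

\begin{proposition}\label{prop:dqbf}
\DQBF{} is $\NEXP$-hard. Its restriction to instances in which every $D_y$ is
empty is $\NPNP$-hard.
\end{proposition}

\begin{proof}
We may allow $\Phi$ to be any circuit. Indeed, following Tseitin \cite{T68}, add
to $U$ one variable per gate, and replace the circuit by clauses saying that all
gates are evaluated correctly and the output is $1$. With the sets $D_y$ left as
they are, the winning strategies do not change.

If every $D_y$ is empty, the question is whether $\exists Y\,\forall U\,\neg\Phi$.
This is \textsc{QSAT}$_2$, which is $\NPNP$-complete \cite[Theorem~17.10]{P94}.

In \textsc{Succinct-3SAT}, which is $\NEXP$-complete \cite[Section~20.1]{P94}, a
circuit maps each clause index $j\in\B^m$ to three variable indices
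$v_i(j)\in\B^n$ and three signs $\rho_i(j)\in\B$. The question is whether there is
$\alpha:\B^n\to\B$ such that every $j$ has some $i$ with
$\alpha(v_i(j))=\rho_i(j)$. Let $U$ consist of a block $j$ of $m$ variables and
blocks $u_1,u_2,u_3$ of $n$ variables each. Let $Y=\{y_1,y_2,y_3\}$ with
$D_{y_i}=u_i$, and let $\neg\Phi$ be the conjunction of
\[
(u_1=u_2=u_3)\to(y_1=y_2=y_3)
\qquad\text{and}\qquad
\bigwedge_i\bigl(u_i=v_i(j)\bigr)\to\bigvee_i\bigl(y_i=\rho_i(j)\bigr).
\]
The first condition always holds if and only if the three functions $g_{y_i}$
coincide. The second then always holds if and only if this common function
satisfies every clause.
\end{proof}

\begin{theorem}\label{thm:reduction}
From an instance of \DQBF{} one can build in polynomial time a digraph $G$ that is
UFP-dynamic if and only if there is a winning strategy. Each $y\in Y$ is a vertex
of in-degree $|D_y|+2$, and all other vertices have in-degree at most $2$.
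\end{theorem}

\begin{proof}
For each clause $C$ of $\Phi$, let $S_C$ be a set of new vertices, called
\emph{selectors}, one for each literal of $C$. Let $W$ consist of $U$, $Y$, all
the selectors, and two more vertices $o$ and $z$. In the digraph $K$ on $W$, each
$y\in Y$ has in-neighborhood $D_y\cup\{o,z\}$, and every other vertex has itself
as its only in-neighbor. We obtain $G$ from $K$ by attaching the gadgets of the
following rules:
\begin{itemize}
\item[(R1)] $w\Rightarrow\{o\}$ for each $w\in W\setminus\{o\}$;
\item[(R2)] $o\Rightarrow S_C$ for each clause $C$;
\item[(R3)] $s\Rightarrow\{v\}$ for each selector $s$ of a positive literal $v$,
and $s\Rightarrow\{s,v\}$ for each selector $s$ of a negative literal $\neg v$.
\end{itemize}
Rule (R3) says that if a selector has state $1$, then its literal is true.

Suppose that $(g_y)$ is a winning strategy. Put $h_w(x)=x_w$ for $w\notin Y$, and
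\[
h_y(x)=x_o\,g_y(x_{D_y})+(1+x_o)\,x_z\prod_{u\in D_y}x_u\qquad(y\in Y).
\]
The first summand does not involve $x_z$, so the multilinear polynomial of $h_y$
over $\mathbb{F}_2$ contains the monomial $x_ox_z\prod_{u\in D_y}x_u$. Hence $h_y$
depends on all the in-neighbors of $y$, and $h\in F(K)$. Extend $h$ to $f\in F(G)$
using the realizations of Lemma~\ref{lem:gadget}(a); then $f(\ZERO)=\ZERO$. By
$(*)$, the restriction $x$ to $W$ of any fixed point of $f$ is fixed by $h$ and
obeys all the rules. If $x\ne\ZERO$, then $x_o=1$ by (R1), so $x_y=g_y(x_{D_y})$
for all $y\in Y$. Moreover, every clause has a true literal by (R2) and (R3). This
is impossible for a winning strategy. So $x=\ZERO$, and since the realizations are
clean, the whole fixed point is $\ZERO$.

Conversely, suppose that $G$ is UFP-dynamic, and let $f\in F(G)$ have $\ZERO$ as
its only fixed point (Lemma~\ref{lem:zero}). Then all its realizations are clean,
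and $f_w(x)=x_w$ for $w\in W\setminus Y$. Let $g_y$ be the function obtained from
$f_y$ by setting $x_o=1$ and $x_z=0$. If $(g_y)$ is not winning, then some
$x\in\B^{U\cup Y}$ satisfies $\Phi$ and has $x_y=g_y(x_{D_y})$ for all $y$. Extend
$x$ to $W$ by setting $x_o=1$ and $x_z=0$ and, in each clause, giving state $1$ to
the selector of one true literal and state $0$ to the other selectors. This
configuration is non-zero, obeys all the rules, and has $f_w(x)=x_w$ for all
$w\in W$. By Lemma~\ref{lem:gadget}(b) and $(*)$, it extends to a non-zero fixed
point of $f$, a contradiction. So $(g_y)$ is winning.
\end{proof}

When every $D_y$ is empty we have $\Delta^-(G)\le2$. Thus
Propositions~\ref{prop:upper} and~\ref{prop:dqbf} and Theorem~\ref{thm:reduction}
prove Theorem~\ref{thm:ufp}.

\section{Complexity lower bounds for Period Piece and
\texorpdfstring{$d$}{d}-Period Piece}

Let $L$ be the least common multiple of $\Lambda$, and put
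$P(f)=\{x: f^L(x)=x\}$. This set contains $\Per_\Lambda(f)$, and $f$ permutes it.

Given a digraph $G$ on $V$ and a set $T\subseteq V$, define $G\slow{T}$ by
replacing each $v\in T$ with a path $v^1\to\dots\to v^L=v$. The arcs that entered
$v$ now enter $v^1$, and the arcs that left $v$ still leave $v$. For $f\in F(G)$,
define $f\slow{T}\in F(G\slow{T})$ by letting $v^1$ apply $f_v$ and letting $v^i$
copy $v^{i-1}$ for $i\ge2$; the vertices of $V\setminus T$ keep their local
functions. In other words, the vertices of $T$ react with a delay of $L$ steps.
On $P(f\slow{T})$, this amounts to reacting with no delay at all.

\begin{lemma}\label{lem:delay}
The restriction of $f\slow{T}$ to $P(f\slow{T})$ is conjugate to the time shift on
the set of sequences $(x(t))_{t\in\mathbb{Z}/L\mathbb{Z}}$ in $\B^V$ that satisfy,
for all $t$,
\[
x_v(t)=f_v(x(t))\quad(v\in T),\qquad\qquad
x_v(t+1)=f_v(x(t))\quad(v\in V\setminus T).
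\]
\end{lemma}

\begin{proof}
Identify each point of $P(f\slow{T})$ with its trajectory
$(X(t))_{t\in\mathbb{Z}/L\mathbb{Z}}$, so that $f\slow{T}$ acts as the time shift,
and let $x(t)=X(t)_V$. For $v\in V\setminus T$, the condition for being a
trajectory is the one stated. For $v\in T$, the conditions along the path amount
to $X_{v^i}(t)=f_v(x(t-i))$ for $1\le i\le L$. Those with $i<L$ just determine the
new coordinates from $x$. The one with $i=L$ reads
$x_v(t)=f_v(x(t-L))=f_v(x(t))$.
\end{proof}

\begin{lemma}\label{lem:sigma}
For each $\sigma\in\Sigma$ there are a digraph $H$ with $\Delta^-(H)\le2$ and a
network $h\in F(H)$ whose restriction to $P(h)$ is conjugate to $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma$ act on $I=\{1,\dots,k\}$, and let $e_1,\dots,e_k$ be the unit vectors
of $\B^I$. Define $g:\B^I\to\B^I$ by $g(e_i)=e_{\sigma(i)}$, and $g(x)=e_1$ for
all other $x$. As $\sigma^L$ is the identity, $P(g)=\{e_1,\dots,e_k\}$, and $g$
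acts on this set as $\sigma$.

Take a circuit of fan-in at most $2$ that computes $g$, with set of inputs $I$ and
set of gates $T$. Turn it into a network $f$ on $I\cup T$ in which each gate
applies its operation and input $i$ copies the $i$th output. Let $h=f\slow{T}$,
and let $H$ be its interaction graph. In Lemma~\ref{lem:delay}, the equations for
$T$ say that $x(t)_T$ is the list of gate values of the circuit on input $x(t)_I$.
The equations for $I$ then say that $x(t+1)_I=g(x(t)_I)$. So $h$ on $P(h)$ is
conjugate to $g$ on $P(g)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Fix $\Lambda$ and $\Sigma$. From any digraph $G$ one can build in polynomial time
a digraph $G^*$, with $\Delta^-(G^*)\le\max(2,\Delta^-(G))$, such that
\[
\text{$G$ is UFP-dynamic}\iff
\text{$G^*$ is Period Piece$(\Lambda,\Sigma)$-dynamic}.
\]
\end{theorem}

\begin{proof}
Fix $\sigma\in\Sigma$, take $H$ and $h$ from Lemma~\ref{lem:sigma}, and fix $n$
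such that $2^n$ exceeds the degree of every member of $\Sigma$. None of these
depends on $G$. Let $V$ be the vertex set of $G$, and let $G^*$ be the disjoint
union of $H$ and $n$ copies of $G\slow{V}$. A network over $G^*$ is a product of
networks over these $n+1$ parts. A point is periodic if and only if all its parts
are, and its period is then the least common multiple of theirs.

Suppose that $f\in F(G)$ has exactly one fixed point. With $T=V$, the equations of
Lemma~\ref{lem:delay} say that every $x(t)$ is a fixed point of $f$, so
$P(f\slow{V})$ is a single point. Let $f^*\in F(G^*)$ be the product of $h$ and
$n$ copies of $f\slow{V}$. Then $f^*$ acts on $P(f^*)$ as $h$ acts on $P(h)$, that
is, as $\sigma$. All cycle lengths of $\sigma$ lie in $\Lambda$, so
$\Per_\Lambda(f^*)=P(f^*)$, and $f^*$ is as required.

Now suppose that $G$ is not UFP-dynamic, and consider any $f'\in F(G\slow{V})$.
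Each $v^i$ with $i\ge2$ copies or negates $v^{i-1}$. Let $f_v$ be $f'_{v^1}$ plus
the number of negations on this path, modulo $2$. Then $f\in F(G)$, and
restriction to $V$ is a bijection from the fixed points of $f'$ to those of $f$.
So $f'$ does not have exactly one fixed point. It follows that every periodic
point $x$ of $f'$ has a \emph{twin}, a different point with the same period: take
$f'(x)$ if $x$ is not fixed, and a second fixed point if it is.

Finally, let $f^*\in F(G^*)$ and $x\in\Per_\Lambda(f^*)$. In each of the $n$
copies of $G\slow{V}$, we may either keep the part of $x$ or replace it by a twin,
without changing the period of $x$. Hence $\Per_\Lambda(f^*)$ is empty or has at
least $2^n$ elements. In neither case is its size the degree of a member of
$\Sigma$.
\end{proof}

Theorem~\ref{thm:transfer} reduces \UFP{} to $\Piece(\Lambda,\Sigma)$, and
$d$-\UFP{} to $d$-$\Piece(\Lambda,\Sigma)$ for each $d\ge2$. With
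Theorem~\ref{thm:ufp} and Proposition~\ref{prop:upper}, this proves
Theorem~\ref{thm:piece}.

\begin{thebibliography}{10}

\bibitem{BDPR22}
F.~Bridoux, A.~Durbec, K.~Perrot and A.~Richard.
Complexity of fixed point counting problems in Boolean networks.
\emph{Journal of Computer and System Sciences}, 2022. arXiv:2012.02513.

\bibitem{BGKR26}
F.~Bridoux, M.~Gadouleau, D.~C. Kutner and A.~Richard.
Period Piece: NEXPTIME-complete problems on digraphs via Boolean network dynamics.
arXiv:2610.16561, 2026.

\bibitem{DNS12}
J.~Demongeot, M.~Noual and S.~Sen\'e.
Combinatorics of Boolean automata circuits dynamics.
\emph{Discrete Applied Mathematics}, 160(4--5):398--415, 2012.

\bibitem{FT23}
L.-H. Fung and T.~Tan.
On the complexity of $k$-DQBF.
In \emph{Theory and Applications of Satisfiability Testing (SAT 2023)}, LIPIcs,
article 10, 2023.

\bibitem{G20}
M.~Gadouleau.
On the influence of the interaction graph on a finite dynamical system.
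\emph{Natural Computing}, 19(1):15--28, 2020.

\bibitem{LS91}
C.~E. Leiserson and J.~B. Saxe.
Retiming synchronous circuitry.
\emph{Algorithmica}, 6:5--35, 1991.

\bibitem{P94}
C.~H. Papadimitriou.
\emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{PRA01}
G.~Peterson, J.~Reif and S.~Azhar.
Lower bounds for multiplayer noncooperative games of incomplete information.
\emph{Computers \& Mathematics with Applications}, 41(7--8):957--992, 2001.

\bibitem{R80}
F.~Robert.
It\'erations sur des ensembles finis et automates cellulaires contractants.
\emph{Linear Algebra and its Applications}, 29:393--412, 1980.

\bibitem{T68}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II},
1968.

\end{thebibliography}

\end{document}
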